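\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}[1]{\Delta^{ex}(#1)}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\tr}{tr}

\title{The algebraic shifting of a locally planar surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Kalai's exterior algebraic shifting, in characteristic zero, of triangulated surfaces whose short cycles are contractible. The meaning of ``short'' does not depend on the genus, which may be proportional to the number of vertices. First, we find the sharp threshold for the homology lex-segment of Bulavka, Nevo and Peled: it is the shifted complex whenever all subgraphs have average degree at most $8-\eps$, and a single subgraph of average degree $8$ rules it out. Next, at every density, we express the length of each row of the shifted complex, up to a small error, through densest subgraph problems.

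The threshold follows from a Laman-type theorem in every dimension $d\ge4$: a locally planar graph whose subgraphs have at most $d-\eps$ edges per vertex is independent in the $d$-hyperconnectivity matroid.
\end{abstract}

\maketitle

\section{Introduction}
A simplicial complex on $[n]$ is \emph{shifted} if exchanging a vertex of a face for a smaller one always gives a face. Kalai's exterior algebraic shifting turns any complex $K$ into a shifted complex $\ex K$ with the same face numbers and Betti numbers, see~\cite{Ka2}. It is defined by generic linear algebra and is hard to read off from $K$. Already for graphs it records the ranks in all the hyperconnectivity matroids~\cite{Ka1}, the skew-symmetric relatives of the generic rigidity matroids. Throughout, shifting is taken in characteristic zero, and surfaces are closed and connected.

Keehn and Nevo~\cite{KN} determined the possible shiftings of the torus, the projective plane and the Klein bottle. Bulavka, Nevo and Peled~\cite{BNP2} proved that the random $n$-vertex Delaunay triangulation of a fixed surface $S$ shifts, asymptotically almost surely (a.a.s.), to the \emph{homology lex-segment} $\Delta(S,n)$. This is the unique shifted complex with the correct face and Betti numbers that contains $\{1,3,n\}$ and does not contain $\{5,6\}$. Their proof contracts the triangulation to a fixed one, so it is tied to a fixed genus. In that setting only boundedly many faces of $\ex K$ are in question. When the genus is proportional to $n$, a positive fraction of them is. Which property of a triangulation produces the lex-segment, and what takes its place when that property fails?

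We answer both questions for locally planar triangulations of any genus. The \emph{edge-width} of a complex embedded in $S$ is the length of a shortest cycle of its graph that is not contractible in $S$. For a set $U$ of vertices let $e(U)$ be the number of edges inside $U$. With $\le$ denoting the lexicographic order on sets of equal size, put
\[
t_d(K)=|\{A\in\ex K: A\ge\{d+1,d+2\}\}|,\qquad
t'_d(K)=|\{A\in\ex K: A\ge\{1,d+1,d+2\}\}|.
\]
Maxwell's count of unknowns and equations gives $t_d>0$ as soon as $e(U)\ge d|U|$ for some $U\neq\emptyset$. Our main technical result is a converse.

\begin{theorem}[Maxwell's count for locally planar graphs]\label{t:maxwell}
For every $d\ge4$ and $\eps>0$ there is $w$ with the following property. If a graph $G$ is embedded in some surface with edge-width at least $w$, and $e(U)\le(d-\eps)|U|$ for all $U$, then $t_d(G)=0$.
\end{theorem}

The case $d=4$ identifies the property behind the lex-segment.

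\begin{theorem}[Threshold for the homology lex-segment]\label{t:lex}
For every $\eps>0$ there is $w$ such that the following holds for every surface $S$ and every $n$-vertex triangulation $K$ of $S$ with edge-width at least $w$.
\begin{itemize}
\item If every subgraph of $K$ has average degree at most $8-\eps$, then $\ex K=\Delta(S,n)$.
\item If some subgraph of $K$ has average degree at least $8$, then $\{5,6\}\in\ex K$.
\end{itemize}
\end{theorem}

For the general case, let $\phi(U)$ be the number of orientable components of the complement in $S$ of the graph induced on $U$, and let $f_i$ be the number of $i$-faces of $K$.

\begin{theorem}[The shifted complex at every density]\label{t:formula}
For every $d\ge4$ and $\eps>0$ there is $w$ such that every surface triangulation $K$ with edge-width at least $w$ satisfies
\[
0\le t_d(K)-\max_U\big(e(U)-d|U|\big)\le\eps f_1,\qquad
0\le t'_d(K)-\max_U\big(\phi(U)-(d-1)|U|\big)\le\eps f_1 .
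\]
\end{theorem}

These numbers determine $\ex K$. Its edges $\{d,j\}$ are those with $d<j\le d+t_{d-1}-t_d$, and its triangles $\{1,d,j\}$ are those with $d<j\le d+t'_{d-1}-t'_d$. The rows with $d\le3$ are full by Lemma~\ref{l:area}, and the only other possible triangle is $\{2,3,4\}$. Both maxima are of supermodular functions, so they can be computed in deterministic polynomial time. In particular we obtain the typical shifting in linear genus.

\begin{corollary}[Random Delaunay triangulations in linear genus]\label{c:delaunay}
Fix $c>0$ and take hyperbolic surfaces of genus $g\to\infty$ whose systole divided by $\log\log g$ tends to infinity, e.g., those of~\cite{BS}. Let $K$ be the Delaunay complex of $n\ge cg$ independent uniform points. Then, for all fixed $d\ge4$ and $\eps>0$, a.a.s.\ $K$ is a triangulation satisfying the conclusions of Theorems~\ref{t:lex} and~\ref{t:formula}.
\end{corollary}

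\begin{example}
For $q\ge7$ there are $q$-regular triangulations of orientable surfaces with arbitrarily large edge-width, since triangle groups are residually finite. For $q=7$ they have only $12(g-1)$ vertices, and they shift exactly to $\Delta(S,n)$. For $q=8$ their shifting contains $\{5,6\}$. For every $q$ we have $e(U)\le q|U|/2$ and $\phi(U)\le\max(1,q|U|/3)$, so
\[
t_d=\max(q/2-d,0)\,n+o(n),\qquad t'_d=\max(q/3-d+1,0)\,n+o(n).
\]
Some bound on the edge-width is necessary: the $7$-vertex torus is $6$-regular and its shifting contains $\{5,6\}$.
\end{example}

Theorem~\ref{t:lex} contains the characteristic zero case of the surface theorem in~\cite{BNP2}. Indeed, on a fixed surface the edge-width of the random Delaunay triangulation tends to infinity. Small sets $U$ then span planar graphs, and large ones satisfy $e(U)\le3|U|-3\chi(S)\le3.5|U|$. On the rigidity side, the closest work we know is that of Peled~\cite{Pe}. He found the asymptotic rigidity rank of sparse random graphs and of regular graphs of large girth by working on the limiting tree. Our graphs are locally planar, so they are full of short cycles.

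The proofs twist the linear system by a generic character of the surface group. By L\"uck's approximation argument~\cite{Lu}, this barely changes its rank. In the spirit of Novikov's Morse theory~\cite{No}, a valuation then sorts the vertices into levels that carry almost no topology. On these levels Euler's formula applies. Finally, Theorem~\ref{t:maxwell} is exact because duplicating vertices turns one dependency into linearly many.

{\bf Outline.}
Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:disc} treats stresses in a disc and Section~\ref{sec:twist} introduces the twist. We prove Theorem~\ref{t:formula} in Section~\ref{sec:formula}, and Theorems~\ref{t:maxwell} and~\ref{t:lex} and Corollary~\ref{c:delaunay} in Section~\ref{sec:exact}. Section~\ref{sec:conclude} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic shifting and stresses}
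Assign to each vertex $v$ a vector $p_v=(p_v^1,\dots,p_v^d)$. Unless stated otherwise $p$ is \emph{generic}, that is, its coordinates are algebraically independent over $\Q$, and we work over $k=\Q(p)$. Chains are alternating functions on ordered faces. A $1$-chain $\omega$ is \emph{in equilibrium at $v$} if
\begin{equation}\label{eq:equil}
\sum_u\omega(u,v)\,p_u=0,
\end{equation}
and it is a \emph{stress} if it is in equilibrium at every vertex. For a $2$-chain $c$ put $\partial c(u,v)=\sum_zp_z^1\,c(z,u,v)$. This becomes the usual boundary once the value on each face $\sigma$ is multiplied by $\prod_{v\in\sigma}p_v^1$. We use shifting through the following description, see~\cite[Section 3]{Ne} and~\cite[Section 2.2]{KN}.

\begin{proposition}\label{p:kernel}
The number $t_d(K)$ is the dimension of the space of stresses of $K$. The number $t'_d(K)$ is the dimension of the space of $2$-chains $c$ for which $\partial c$ is a stress.
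\end{proposition}

For $\omega=\partial c$ the first coordinate of~\eqref{eq:equil} holds automatically. In a surface triangulation, the $2$-chains whose boundary lies in the graph induced on $U$ form a space of dimension $\phi(U)$. Hence, for every $U$,
\begin{equation}\label{eq:lower}
t_d\ge e(U)-d|U|,\qquad t'_d\ge\phi(U)-(d-1)|U|.
\end{equation}
For a $1$-chain $\eta$ and vectors $x_v\in k^d$, taken to be zero where they are not defined, set
\[
\langle\eta,x\rangle=\sum_{u,v}\eta(u,v)\;p_u\cdot x_v .
\]
We say that $x$ \emph{annihilates} $\eta$ if this vanishes. For a single edge $uv$ it means $p_u\cdot x_v=p_v\cdot x_u$.

We also need the first three rows of the shifted complex. The next statement was conjectured in~\cite{BNP1}. We include a proof, which combines Fogelsanger's decomposition~\cite{Fo} with the contraction argument of~\cite[Lemma 3.1]{BNP1}.

\begin{lemma}\label{l:area}
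If $K$ is a surface triangulation on $n$ vertices, then $\{1,3,n\}\in\ex K$.
\end{lemma}
\begin{proof}
By~\cite[Theorem 1.2]{BNP1} we must show that the Jacobian of the signed areas of the triangles, at generic points $q_v$ of the plane, has rank $2n-5$. Its entries are integer polynomials, so it suffices to show this in characteristic $2$. There, the derivative of the area in the direction $x$ is
\[
a_x(uvz)=\det(x_u,q_v+q_z)+\det(x_v,q_z+q_u)+\det(x_z,q_u+q_v).
\]
This is the coboundary of $uv\mapsto\det(x_u,q_v)+\det(x_v,q_u)$, so it sums to zero on every cycle. Call $x$ a \emph{flex} of a set of triangles if $a_x$ vanishes on it. Call the set \emph{rigid} if its only flexes are the trivial ones, namely the $5$-dimensional space of affine maps with traceless linear part. A single triangle is rigid. We show by induction on the number of vertices that every minimal nonempty mod $2$ cycle $F$ is rigid. This applies to the triangles of $K$.

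Fix an edge $uv$, and let $F_0=\{uvz:z\in W_0\}$ consist of the triangles of $F$ containing it. Identifying $u$ with $v$ maps $F\setminus F_0$ to a cycle, in which the pairs $\{uab,vab\}$ cancel. Partition $F\setminus F_0$ into sets $F_1,\dots,F_m$, each being such a pair or mapping bijectively to a minimal cycle. The image of each $F_i$ is rigid. The boundary of $F_i$ maps to zero, so it equals $\sum_{z\in W_i}(uz+vz)$ for a set $W_i$ of even size. Thus $F_i\cup\{uvz:z\in W_i\}$ is a cycle, and $W_0=W_1+\dots+W_m$ mod $2$. By minimality of $F$ each $W_i$ is nonempty. Also, the intersection graph of $W_1,\dots,W_m$ is connected, since each of its components, together with the corresponding part of $F_0$, gives a cycle inside $F$.

We claim that $F_i\cup\{uvz_0\}$ is rigid for each $z_0\in W_i$. Specialize to $q_u=q_v$, so that $a_x(uvz)=\det(x_u+x_v,q_v+q_z)$. For a flex $x$ this vanishes at $z_0$, and so does its sum over $W_i$. The vectors $q_v+q_{z_0}$ and $\sum_{z\in W_i}q_z$ are independent, hence $x_u=x_v$. So $x$ is a flex of the image of $F_i$, and the flexes have dimension $5$. The claim follows by semicontinuity.

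Some $W_i$ with $i\ge1$ meets $W_0$. Starting there and using connectivity, a flex of $F$ is trivial on every $F_i$. It is the same trivial flex on all of them, as consecutive ones share three vertices.
\end{proof}

\subsection{Graphs on surfaces}
We assume from now on that $S$ is not a sphere. This loses nothing. A planar graph can be drawn in a disc on the torus, so Theorem~\ref{t:maxwell} covers it. For a triangulated sphere and $d\ge4$ this gives $t_d=0$ and $t'_d=1$, and the other two theorems follow.

Every contractible cycle now bounds a unique disc, whose interior vertices are said to be \emph{enclosed} by the cycle. For a set $C$ of vertices of a graph $H$, let $H_C$ be the graph formed by the edges that meet $C$.

\begin{lemma}\label{l:disc}
Let $H$ be a subgraph of a complex of edge-width greater than $2L$, and let $Y$ be a connected subcomplex with at most $L$ vertices. If $C\subseteq V(Y)$, then $Y\cup H_C$ lies in an open disc of $S$.
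\end{lemma}
\begin{proof}
Every cycle of $Y\cup H_C$ has length at most $2L$, so it is contractible. Hence each boundary curve of a regular neighborhood $N$ bounds a disc. If none of these discs contained $N$, then $S$ would be simply connected.
\end{proof}

Let $\Lambda\cong\Z^b$ be the quotient of $H_1(S;\Z)$ by its torsion subgroup.

\begin{lemma}\label{l:sep}
For every $\eta>0$ there is $L$ with the following property. Let $G$ be a minor of a graph in $S$ all of whose cycles vanish in $\Lambda$. Then one can delete at most $\eta|V(G)|$ vertices from $G$ so that every remaining component has at most $L$ vertices.
\end{lemma}
\begin{proof}
The torsion subgroup has order at most $2$. So the mod $2$ intersection form on a regular neighborhood of the embedded graph has rank at most $1$, and the graph embeds in the projective plane. In particular $G$ has no $K_7$ minor. Now apply the separator theorem of~\cite{AST} repeatedly, as in~\cite{LT}.
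\end{proof}

\section{Stresses in a disc}\label{sec:disc}
In this section $p$ is only assumed to be \emph{almost generic}: the transcendence degree of its coordinates falls short of their number by at most one. Let $k$ be a field of characteristic zero containing them. Let $\LL\supseteq k$ be a field with a non-archimedean absolute value that is trivial on $k$ and has residue field $k$. The choice $\LL=k$ is allowed. A bar denotes the residue of an element of absolute value at most $1$.

Let $\omega$ be a $1$-chain over $\LL$, and let $H$ be the graph formed by the edges on which it is nonzero. The \emph{level} of a vertex $v$ of $H$ is $m(v)=\max_u|\omega(u,v)|$. An edge attaining this maximum is \emph{leading at $v$}. Let $E^*(Z)$ be the set of edges that are leading at some vertex of $Z$. A set $X$ is \emph{level} if $m$ is constant on it. A \emph{private neighbor} of $X$ is a vertex outside $X$ that lies on exactly one edge of $E^*(X)$.

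\begin{proposition}\label{p:disc}
Let $d\ge4$, suppose that $H$ is drawn in the plane, and let $C\subseteq V(H)$. Suppose that $\omega$ is in equilibrium at the vertices of $C$ and at all vertices enclosed by cycles of $H_C$. Then
\begin{enumerate}
\item[(a)] $|E^*(C)|\ge d|C|$, and
\item[(b)] every nonempty level subset of $C$ has a private neighbor.
\end{enumerate}
\end{proposition}

When $H$ lies in a surface and $H_C$ lies in an open disc, we apply the proposition to the edges of $H$ inside that disc.

The proof uses an infinitesimal form of Connelly's observation~\cite{Co} that a stress of a generic framework persists in all equivalent frameworks. Let $\eta$ be a chain over $k$ in equilibrium on a set $Z$, and let $x\colon Z\to k^d$. Apply a derivation $\delta$ of $k$ to~\eqref{eq:equil} and pair the result with $x$. This gives
\begin{equation}\label{eq:derive}
\langle\delta\eta,x\rangle+\sum_u\delta p_u\cdot y_u=0,
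\qquad\text{where}\quad y_u=\sum_{v\in Z}\eta(u,v)\,x_v .
\end{equation}
As $\delta$ varies, the vectors $(\delta p_u)_u$ fill the whole space if $p$ is generic, and a subspace of codimension at most one if $p$ is almost generic.

\begin{proof}[Proof of Proposition~\ref{p:disc}]
Let $\widehat C$ consist of $C$ and the vertices enclosed by cycles of $H_C$. Call a subset of $\widehat C$ \emph{bad} if it is nonempty, level, and has no private neighbor.

\smallskip\noindent{\bf Step 1:} \emph{If $Z\subseteq\widehat C$ and $|E^*(Z)|<d|Z|$, then $Z$ contains a bad set.}
Vertices of different levels have different leading edges. So we may assume that $Z$ is level, and after scaling that its level is $1$. Then $\bar\omega$ is nowhere zero on $E^*(Z)$ and is in equilibrium on $Z$. Hence the $d|Z|$ equilibrium equations for chains on $E^*(Z)$ have rank at most $|E^*(Z)|-1\le d|Z|-2$. The maps $x\colon Z\to k^d$ that annihilate every edge of $E^*(Z)$ therefore form a space of dimension at least two. By~\eqref{eq:derive} with $\eta=\bar\omega$, the corresponding vectors $y$ lie in a space of dimension at most one. So $y=0$ for some $x\ne0$. The support of this $x$ is bad, since at a private neighbor $u$ the sum $y_u$ would have exactly one nonzero term.

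\smallskip\noindent{\bf Step 2:} \emph{From a bad set $X$ we construct a set $Z(X)$ with $|E^*(Z(X))|<4|Z(X)|$.}
The graph formed by $E^*(X)$ has minimum degree at least two. Outside $X$ this is the assumption. On $X$ it follows from equilibrium, as no $p_u$ is zero. Take an end-block of this graph. It is $2$-connected, so it has an outer cycle $\Gamma$. Choose $z\in X\cap\Gamma$, taking the cut vertex of the block if that vertex lies in $X\cap\Gamma$. Let $Z=Z(X)$ consist of $(X\cap\Gamma)\setminus\{z\}$ and all vertices of $H$ enclosed by $\Gamma$. All edges of $E^*(Z)$ lie in the closed disc bounded by $\Gamma$.

Suppose that $\Gamma$ has $\alpha$ vertices in $Z$, $\beta$ other vertices, and $h$ edges that miss $Z$. Every edge of $\Gamma$ meets $X$, so these $h$ edges contain $z$, and $h\le2$. Going around $\Gamma$ shows that $\beta\le\alpha+h$. By Euler's formula the closed disc contains at most $3(|Z|+\beta)-3-(\alpha+\beta)$ edges. Therefore
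\[
|E^*(Z)|\le3|Z|+2\beta-\alpha-3-h\le3|Z|+\alpha+h-3\le4|Z|-1 .
\]

\smallskip\noindent{\bf Step 3.}
Suppose that $X\subseteq C$ is bad. Then $Z(X)\subseteq\widehat C$, and by Step 1 it contains a bad set $X'$. The cycle that Step 2 assigns to $X'$ lies in the closed disc bounded by $\Gamma$, and $Z(X')$ omits a vertex of $X'$. Hence $Z(X')\subsetneq Z(X)$. This can be repeated forever, a contradiction. So (b) holds, and (a) follows by Step 1.
\end{proof}

\begin{corollary}\label{c:iso}
Let $d\ge4$ and let $H\subset S$ be the support of a stress. Then a contractible cycle of $H$ of length $\ell$ encloses fewer than $\ell$ vertices of $H$.
\end{corollary}
\begin{proof}
The $s$ enclosed vertices meet at most $3s+\ell-3$ edges. By (a) with $\LL=k$ they meet at least $4s$.
\end{proof}

\section{Twisted stresses}\label{sec:twist}
Let $\widetilde S\to S$ be the covering with deck group $\Lambda\cong\Z^b$, and put $\LL=k(\tau_1,\dots,\tau_b)$. A \emph{twisted chain} of a complex in $S$ is an $\LL$-valued chain $c$ on its preimage in $\widetilde S$ such that $c(\lambda\sigma)=\tau^\lambda c(\sigma)$ for all $\lambda\in\Lambda$. Pulling back $p$, we can impose the equations of Proposition~\ref{p:kernel} on twisted chains.

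Choose one lift of each face. Then each of the two systems is given by a finite matrix $\Psi(p,\tau)$ over $\Z[p,\tau^{\pm1}]$, and $\Psi(p,1)$ is the untwisted matrix. The columns are indexed by the edges, respectively the triangles. Each vertex has $d$ rows, respectively $d-1$ rows. A linear combination of rows corresponds to a function $x$ on the lifted vertices with $x_{\lambda v}=\tau^{-\lambda}x_v$. We write $\nul$ for the dimension of the kernel.

\begin{proposition}\label{p:luck}
For every $d$ and $\eps>0$ there is $w$ with the following property. Let $\Psi$ be a submatrix, with $N$ columns, of one of these two matrices for a complex of edge-width at least $w$. Then
\[
\nul\Psi(p,\tau)\le\nul\Psi(p,1)\le\nul\Psi(p,\tau)+\eps N .
\]
The same holds for a graph mapped homomorphically into such a complex, with the pulled back covering.
\end{proposition}
\begin{proof}
The first inequality holds for any specialization. For the second we follow L\"uck~\cite{Lu}. Omit the rows of the vertices that lie in more than $r$ of the $N$ faces. This changes each nullity by at most $3dN/r$. Now let all the variables $p,\tau$ be independent and uniform on the complex unit circle, and put $B=\Psi^*\Psi$. The entries of $\Psi$ have modulus at most $2$, so the eigenvalues of $B$ lie in $[0,M]$ with $M=12dr$.

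Each term in the expansion of $\tr B^s$ comes from a closed walk of length at most $s$. It depends on $\tau$ only through a factor $\tau^{\lambda}$, where $\pm\lambda$ is the class of the walk. So $\tr B^s$ does not depend on $\tau$ when $s<w$.

Let $\rho$ be the generic rank of $\Psi(p,\tau)$ and let $P$ be a nonzero $\rho\times\rho$ minor. Almost surely $B$ has $\rho$ nonzero eigenvalues, and by the Cauchy--Binet formula their product is at least $|P|^2$. As $P$ has integer coefficients, Jensen's formula gives $\mathbb E\log|P|\ge0$. Hence, for $0<\gamma<1$, the expected number of eigenvalues in $(0,\gamma]$ is at most $N\log M/\log(1/\gamma)$. Consequently
\[
\nul\Psi(p,1)\le\mathbb E\tr(I-B/M)^{w-1}\le(N-\rho)+\frac{N\log M}{\log(1/\gamma)}+N(1-\gamma/M)^{w-1}.
\]
Choose $r$ large, then $\gamma$ small, and then $w$ large.
\end{proof}

\noindent{\bf Levels.}
Give $\LL$ the non-archimedean absolute value that is trivial on $k$ and has $|\tau_i|=e^{\theta_i}$, where $\theta_1,\dots,\theta_b$ are fixed real numbers that are linearly independent over $\Q$. Its residue field is $k$. The absolute value of a vector is the largest absolute value of its coordinates.

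The levels of a twisted $1$-chain satisfy $m(\lambda v)=|\tau^\lambda|\,m(v)$. So being leading is a well defined notion in $S$. The \emph{level graph} consists of the vertices of the support and the edges that are leading at both ends. The level is constant along each lifted path of this graph, while $|\tau^\lambda|=1$ only for $\lambda=0$. Thus all its cycles vanish in $\Lambda$, and Lemma~\ref{l:sep} applies to it.

Over an open disc of $S$ we regard twisted chains as ordinary ones, by choosing a lift of the disc.

\section{The shifted complex at every density}\label{sec:formula}
In this section $d\ge4$ and $\eps>0$ are fixed, and $K$ is a surface triangulation whose edge-width is large enough in terms of $d$ and $\eps$.

\begin{proposition}\label{p:edges}
The twisted stresses of $K$ form a space of dimension at most $\max_U(e(U)-d|U|)+\eps f_1$.
\end{proposition}
\begin{proof}
Let $\omega$ be a twisted stress whose support $H$ contains the supports of all the others, and let $U=V(H)$. By Lemma~\ref{l:sep}, delete a set $T$ of at most $\eps f_1/d$ vertices from the level graph so that the remaining components have bounded size. We claim that the rows of the vertices in $U\setminus T$ are independent on the columns of $H$. The dimension is then at most $e(U)-d|U|+d|T|$, as required.

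Suppose that $x\ne0$ is supported over $U\setminus T$ and annihilates all edges of $H$. The product $m(v)|x_v|$ does not depend on the lift of $v$. Let $C$ be a component in which it attains its maximum. Work in a disc containing $H_C$, which exists by Lemma~\ref{l:disc}. There $C$ is level. Scale $\omega$ and $x$ so that this level and the maximum are both $1$.

If $uv$ is leading at $v\in C$, then $m(u)\ge1$, with equality only if $u\in C\cup T$. Hence $|x_u|<1$ unless $u\in C$. So the residue $\bar x$ of $x|_C$ is nonzero and annihilates every edge of $E^*(C)$. By~\eqref{eq:derive} with $\eta=\bar\omega$ on $E^*(C)$, we get $y=0$. Thus the support of $\bar x$ has no private neighbor, contradicting Proposition~\ref{p:disc}(b).
\end{proof}

\begin{proposition}\label{p:triangles}
The twisted $2$-chains of $K$ whose boundary is a twisted stress form a space of dimension at most $\max_U(\phi(U)-(d-1)|U|)+\eps f_1$.
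\end{proposition}
\begin{proof}
Call this space $\mathcal W$, and pick $c\in\mathcal W$ such that both $c$ and $\omega=\partial c$ have the largest possible support. Let $H$ be the support of $\omega$ and let $U=V(H)$.

\smallskip\noindent{\bf Regions.}
A \emph{region} is a class of triangles in the support of $c$, under the equivalence generated by sharing an edge outside $H$. Let $c_R$ be the restriction of $c$ to the region $R$. Since an edge lies in at most two triangles, $\partial c_R$ is supported on $H$, and $\mathcal W$ lies in the span of the $c_R$.

Let $L_1=\lceil2/\eps\rceil$. If some region has more than $L_1$ triangles, delete these triangles from $K$ and choose $c$ again. This lowers $\dim\mathcal W$ by one, and it happens at most $f_2/L_1\le\eps f_1/2$ times. So we may assume that all regions have at most $L_1$ triangles. Each of them then lies in a disc, where $c_R$ is a scalar multiple of a chain $c_R^0$ with values $\pm(p_u^1p_v^1p_z^1)^{-1}$. In particular each region contains an orientable component of the complement of the graph induced on $U$. So there are at most $\phi(U)$ regions.

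\smallskip\noindent{\bf Pieces.}
For a lifted vertex $v$ of $U$, let $M(v)$ be the maximum of $|c|$ on the triangles at $v$. Note that $m(v)\le M(v)$, and that $|c|$ is constant on each lifted region. Join $v$ to the regions at $v$ on which $|c|=M(v)$. This defines a bipartite graph on $U$ and the regions. It is a contraction of a graph drawn in $S$, in which each region is replaced by a dual spanning tree. As for the level graph, the cycles of the latter vanish in $\Lambda$.

By Lemma~\ref{l:sep}, we can delete a few nodes so that the remaining components have bounded size. Let $T\subseteq U$ consist of the vertices that are deleted or lie in a deleted region. We may arrange that $d|T|\le\eps f_1/2$. It remains to show that the rows of the vertices in $U\setminus T$ are independent on the span of the $c_R$.

\smallskip\noindent{\bf Independence.}
Suppose that $x\neq0$ is supported over $U\setminus T$, has first coordinate zero, and annihilates the boundary of each lifted $c_R$. Take a component in which $M(v)|x_v|$ attains its maximum. Let $C$ be its set of vertices outside $T$, and let $\mathcal R$ be the set of regions joined to $C$. None of these regions was deleted. Work in a disc containing $H_C$ and the regions of the component. Scale so that $M=1$ on $C$ and the maximum is $1$.

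A vertex $u\in U$ of a region in $\mathcal R$ has $M(u)\ge1$, with equality only if $u\in C\cup T$. So the residue $\bar x$ of $x|_C$ is nonzero and annihilates $\partial c_R^0$ for all $R\in\mathcal R$. Let $X_0$ be the support of $\bar x$. Let $m_0$ be the largest level $m(v)$ on $X_0$, and let $X\subseteq X_0$ be the set where it is attained.

Put $\omega'=\sum_{R\in\mathcal R}\partial c_R$. We claim that $|\omega-\omega'|<m_0$ on the edges at each $v\in X_0$. If $m_0=1$, this holds because the other regions at $v$ have $|c|<1$. If $m_0<1$, then $|\omega|<1$ on all edges at $v$. So a triangle at $v$ with $|c|=1$ is adjacent to another such triangle across each of its two edges at $v$. These triangles therefore go all the way around $v$, and $\omega=\omega'$ at $v$.

Let $\mathcal B$ be the $k$-span of the chains $\partial c_R^0$, $R\in\mathcal R$, restricted to the edges that meet $X_0$. On these edges divide $\omega$ by a scalar of absolute value $m_0$, and let $\eta$ be the residue. Then $\eta$ has support $E^*(X)$ and is in equilibrium on $X_0$. By the claim, $\omega'$ gives the same residue, so $\eta\in\mathcal B$. The space $\mathcal B$ is annihilated by $\bar x$, and it is preserved by the derivations $\partial/\partial p_u^i$ with $i\ge2$. Hence~\eqref{eq:derive} gives $y=0$. So $X$ has no private neighbor, contradicting Proposition~\ref{p:disc}(b).
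\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
The lower bounds are~\eqref{eq:lower}. The upper bounds follow from Propositions~\ref{p:luck}, \ref{p:edges} and~\ref{p:triangles}, applied with $\eps/2$.
\end{proof}

\section{The threshold for the homology lex-segment}\label{sec:exact}
Suppose that Theorem~\ref{t:maxwell} fails for some $d$ and $\eps$. Then there is a sequence of embedded graphs $H$, with edge-width tending to infinity, such that $e(U)\le(d-\eps)|U|$ for all $U$ and each $H$ has a nonzero stress. Passing to minimal subgraphs, we may assume that $H$ is connected and that its stress is nowhere zero and unique up to a scalar. By Proposition~\ref{p:disc}(a) $H$ does not lie in a disc, so $n=|V(H)|\to\infty$. All statements below refer to graphs far enough along the sequence.

We will duplicate a sparse set of vertices. This creates linearly many more ordinary stresses than twisted ones, which contradicts Proposition~\ref{p:luck}.

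\smallskip\noindent{\bf Vertices of large degree.}
Pass to a subsequence along which $\frac1n\sum_{\deg v\le r}\deg v$ converges, to $s_r$ say, for every integer $r$. Let $s=\lim_r s_r\le2d$. Let $Q$ be the set of vertices whose degree exceeds a bound that tends to infinity so slowly that $\frac1n\sum_{v\notin Q}\deg v\to s$. Then $|Q|=o(n)$. From now on distances and balls are taken in $H-Q$, and degrees in $H$.

For each fixed $r$, a set $Z$ disjoint from $Q$ has degree sum at most $r|Z|+(s-s_r+o(1))n$. Iterating this gives the following.
\begin{enumerate}
\item[(i)] For every $R$ and $\eta>0$ there is $\gamma>0$ such that the $R$-neighborhood of any set of at most $\gamma n$ vertices of $H-Q$ has at most $\eta n$ vertices.
\end{enumerate}
Applying (i) to the vertices of degree above $2d/\gamma$, we get:
\begin{enumerate}
\item[(ii)] For every $R$ there is $\beta(R)$ such that, for all but $n/10$ vertices, the ball of radius $R$ has degree sum at most $\beta(R)$.
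\end{enumerate}
By Corollary~\ref{c:iso}, a vertex enclosed by a cycle of length $\ell$ has degree less than $2\ell$. Hence:
\begin{enumerate}
\item[(iii)] Cycles of bounded length enclose no vertex of $Q$.
\end{enumerate}

For $Z$ disjoint from $Q$, let $E[Z]$ be the set of edges of $H$ with one end in $Z$ and the other in $Z\cup Q$. Call $Z\ne\emptyset$ \emph{heavy} if $|E[Z]|\ge d|Z|$. Let $Y$ be the union of a maximal family of disjoint heavy sets. Every heavy set meets $Y$. Since $d|Y|\le(d-\eps)(|Y|+|Q|)$, we have $|Y|=o(n)$.

\smallskip\noindent{\bf Twins.}
Let $L$ be given by Lemma~\ref{l:sep} for $\eta=\eps/(2d)$, and set
\[
\beta=\beta(3L),\qquad R=\max\{2L,\lceil4(d+1)\beta^2/\eps\rceil\}.
\]
Let $B_a$ be the ball of radius $R$ around $a$. By (i) and (ii), at least $n/2$ vertices $a\notin Q$ have $B_a\cap Y=\emptyset$ and satisfy the bound in (ii) for both radii $3L$ and $2R+2$. Among them choose greedily a set $A$ with pairwise distances greater than $2R+2$. Then $|A|\ge n/(2\beta(2R+2))$.

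Let $H^+$ be obtained from $H$ by adding, for each $a\in A$, a \emph{twin} $a'$ with the same neighbors as $a$ and a new generic vector $p_{a'}$. The map $a'\mapsto a$ is a homomorphism $H^+\to H$. A \emph{pinned stress} is a chain, on the edges not contained in $Q$, that is in equilibrium outside $Q$. The pinned stresses of $H$ form a space $\mathcal S$ of dimension at most $1+d|Q|=o(n)$. Let $\mathcal L_a$ be the space of pinned stresses of $H^+$ that are supported on $E[B_a]$ and the edges at $a'$.

\begin{lemma}\label{l:local}
Let $a\in A$. For every almost generic $p$, no nonzero pinned stress is supported on $E[B_a]$. In particular, the component of $a$ in $H-Q$ has more than $R$ vertices.
\end{lemma}
\begin{proof}
Let $C$ be the vertex set of a component of the support, after $Q$ is removed. It has bounded size. By Lemma~\ref{l:disc} and (iii), Proposition~\ref{p:disc}(a) applies with $\LL=k$ and shows that $C$ is heavy. This contradicts $B_a\cap Y=\emptyset$. If the component of $a$ were contained in $B_a$, the stress of $H$ would restrict to such a pinned stress.
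\end{proof}

\begin{lemma}\label{l:many}
The pinned stresses of $H^+$ form a space of dimension at least $\sum_{a\in A}(\dim\mathcal L_a+1)$.
\end{lemma}
\begin{proof}
Fix $a\in A$, and let $k'$ be the field generated by all coordinates except those of $p_a$. The graph $H-a+a'$ is a copy of $H$. So it has a pinned stress $\omega'$, defined over $k'$, that is nonzero on the edges at $a'$. We have $\mathcal S\cap\mathcal L_a=0$ by Lemma~\ref{l:local}, and we claim that $\omega'\notin\mathcal S\oplus\mathcal L_a$. Given this, the span of $\mathcal L_a$ and $\omega'$ has dimension $\dim\mathcal L_a+1$ and restricts injectively to the edges at $a'$. Its elements vanish on the edges of all other twins, so the lemma follows.

Suppose that the claim fails. Then some $\omega\in\mathcal S$ agrees with $\omega'$ on the edges of $H$ outside $E[B_a]$. By Lemma~\ref{l:local} it is unique. It does not vanish on all edges at $a$, for otherwise $\omega'-\omega$ would contradict Lemma~\ref{l:local} for the copy $H-a+a'$.

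View the values of $\omega$ as rational functions of $p_a$ over $k'$. Outside $E[B_a]$ they are constant. Substituting $2p_a$ for $p_a$, and doubling the values on the edges at $a$, preserves all the equations. By uniqueness, the values at $a$ satisfy $f(2p_a)=f(p_a)/2$. So one of them is not a polynomial, and $\omega$ has a pole along some irreducible $\pi\in k'[p_a]$. Multiply $\omega$ by the least power of $\pi$ that clears this pole, and reduce modulo $\pi$. The result is a nonzero pinned stress supported on $E[B_a]$, over the fraction field of $k'[p_a]/(\pi)$. In this field $p$ is almost generic, so we contradict Lemma~\ref{l:local}.
\end{proof}

\begin{lemma}\label{l:few}
The twisted pinned stresses of $H^+$ form a space of dimension at most
$\sum_{a\in A}\dim\mathcal L_a+|A|/2+o(n)$.
\end{lemma}
\begin{proof}
Let $\omega$ be one whose support $H'$ contains the supports of all the others, and let $V'=V(H')\setminus Q$. We first bound $|V'|$. Remove $Q$ and the twins from the level graph. Then delete at most $\eps|V'|/(2d)$ further vertices, so that every remaining component $C$ has at most $L$ vertices. The sets $E^*(C)$ are pairwise disjoint.

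Call $C$ \emph{clean} if its distance from $A$ exceeds $2L+1$. Let $C$ be clean and let $\Gamma$ be a cycle of $H'_C$. It has length at most $2L$. So it encloses fewer than $2L$ vertices of $H$, none of them in $Q$. No $a\in A$ lies on $\Gamma$ or inside it. Otherwise, by Lemma~\ref{l:local}, a path in $H-Q$ of length at most $2L$ would lead from $a$ to $\Gamma$, and thus to a vertex at distance at most one from $C$. Hence no twin is adjacent to a vertex of $C$ or to an enclosed vertex. So Proposition~\ref{p:disc}(a) applies to $H'\cap H$ and gives $|E^*(C)|\ge d|C|$.

The components that are not clean lie within distance $3L$ of $A$. Together with the twins they have at most $\beta|A|$ vertices. Each twin has at most $\beta$ edges. Therefore
\[
(d-\eps/2)|V'|-d\beta|A|\le|E(H')|\le(d-\eps)(|V'|+|Q|)+\beta|A|,
\]
so that $|V'|\le2(d+1)\beta|A|/\eps+o(n)$.

Call a twin $a'\in V'$ \emph{wide} if its component in $H'-Q$ is not contained in $B_a\cup\{a'\}$. In that case $|V'\cap B_a|\ge R$. The balls $B_a$ are disjoint, so the wide twins have at most $\beta|V'|/R\le|A|/2+o(n)$ edges in total.

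Consider a twisted pinned stress that vanishes on these edges, and split it along the components of $H'-Q$. This writes it as a sum of elements of the twisted versions of $\mathcal S$ and of the $\mathcal L_a$. By the first inequality in Proposition~\ref{p:luck}, these spaces have dimensions at most $\dim\mathcal S=o(n)$ and $\dim\mathcal L_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:maxwell}]
The graph $H^+$ has $O(n)$ edges. By Proposition~\ref{p:luck}, the dimensions in Lemmas~\ref{l:many} and~\ref{l:few} differ by $o(n)$. Hence $|A|\le|A|/2+o(n)$. This is impossible, since $|A|$ is at least a constant multiple of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lex}]
In the first case $\{5,6\}\notin\ex K$ by Theorem~\ref{t:maxwell} with $d=4$, and $\{1,3,n\}\in\ex K$ by Lemma~\ref{l:area}. So the edges of $\ex K$, and its triangles containing $1$, form initial lex-segments. The number of other triangles is the second Betti number. Hence $\ex K=\Delta(S,n)$.

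In the second case, a subgraph on $v$ vertices has at least $4v$ edges. A shifted graph on $v$ vertices without the edge $\{5,6\}$ has fewer. So the subgraph has a nonzero stress for $d=4$, and then so does $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:delaunay}]
Let $\rho=2\log\log g$. A maximal $1$-separated subset of the surface has $O(g)$ points. The ball of radius $\rho-1$ around each of them has area of order $(\log g)^2$, so it misses the sample with probability $\exp(-\Omega((\log g)^2))$. Thus a.a.s.\ every ball of radius $\rho$ contains a sample point. The injectivity and convexity radii are at least a quarter of the systole, which is much larger than $\rho$. By Leibon's theorem, in the form stated in~\cite[Section 2.2]{BNP2}, $K$ is then a geodesic triangulation whose edges are shorter than $2\rho$. Its edge-width is at least the systole divided by $2\rho$, which tends to infinity.
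\end{proof}

\section{Concluding remarks}\label{sec:conclude}
Proposition~\ref{p:luck} uses the complex numbers, so our proofs say nothing about positive characteristic.

\begin{problem}
Do Theorems~\ref{t:maxwell}--\ref{t:formula} hold over every field?
\end{problem}

The proof of Theorem~\ref{t:maxwell} passes to a subsequence and gives no explicit value of $w$.

\begin{problem}
Find the least $w$ such that every surface triangulation of maximum degree $7$ and edge-width at least $w$ shifts to $\Delta(S,n)$.
\end{problem}

Corollary~\ref{c:delaunay} reduces the typical shifting in linear genus to densest subgraph problems, but we have not evaluated them.

\begin{problem}
For random Delaunay triangulations of hyperbolic surfaces with $n\sim cg$, compute the limits of the two maxima in Theorem~\ref{t:formula} divided by $n$. In particular, find the value of $c$ at which a subgraph of average degree $8$ appears.
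\end{problem}

\end{document}
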